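\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\Ima{\operatorname{Im}}
\def\Rea{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\begin{document}
\title{Zeros and $1$-points on three rays, and the breaking of PT-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We find all angles $\alpha$ for which an entire function can have infinitely
many zeros, all on the positive ray, and infinitely many $1$-points, all on
the rays $\arg z=\pm\alpha$. They are $0<\alpha\leq\pi/3$ and the isolated
value $2\pi/5$, for which the function is unique up to scaling. For the other
acute angles we find the sharp lower bound on the spread of the zeros.
We also prove, at every level, the transition to non-real spectrum for the
potentials of Bender, Boettcher and Meisinger.
\vspace{.1in}

AMS Class: 30D20, 30D35, 34M60, 81Q05.
\end{abstract}

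\noindent
{\bf 1. Introduction.} We prove three theorems. Throughout,
$$L_j=\{te^{ij\alpha}:t\geq0\},\quad j\in\mathbb{Z}.$$

\noindent
{\bf Theorem 1.}
{\em Let $0<\alpha<\pi$. An entire function $g$ with infinitely many zeros,
all on $L_0$, and infinitely many $1$-points, all on $L_1\cup L_{-1}$, exists
if and only if
$$\alpha\in(0,\pi/3]\cup\{2\pi/5\}.$$
For $\alpha=2\pi/5$ it is unique, up to replacing $g(z)$ by $g(cz)$ with
$c>0$.}
\vspace{.1in}

\noindent
{\bf Theorem 2.}
{\em Let $\pi/3<\alpha<\pi/2$ and $0\leq\psi<3\alpha-\pi$. Let $g$ be a
transcendental entire function of finite order, with almost all $1$-points on
$L_1\cup L_{-1}$ and almost all zeros in the sector $|\arg z|\leq\psi$.
Then $\alpha=2\pi/5$, and almost all zeros of $g$ are positive.

For each $\alpha\neq2\pi/5$ in this range, the number $3\alpha-\pi$ cannot be
replaced by a larger one.}
\vspace{.1in}

\noindent
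{\bf Theorem 3.}
{\em Let $\ell\geq1$ be an integer and $m>\ell-1$ a real number. Consider the
eigenvalue problem
\begin{equation}\label{ode}
-w''+(-1)^\ell(iz)^mw=\lambda w,\quad|\arg(iz)|<\pi,
\end{equation}
\begin{equation}\label{bc}
w(z)\to0\quad\mbox{as}\quad z\to\infty,\quad
\arg z=-\frac{\pi}{2}\pm\frac{\ell+1}{m+2}\pi.
\end{equation}

{\rm(i)} If $m<2\ell$ and $m$ is not an integer, then there are infinitely
many eigenvalues, and almost all of them are non-real. Their arguments have
exactly two limit points, $\pm\pi(2\ell-m)/(m+2)$.

{\rm(ii)} If $m\geq2\ell$, then all eigenvalues are positive and simple.}
\vspace{.1in}

``Almost all'' means all but finitely many, and ``simple'' refers to the zeros
of the spectral determinant (section 6). The condition $m>\ell-1$ says that
the rays (\ref{bc}) lie in the cut plane.

Theorem 1 completes work begun by Bergweiler, Eremenko and Hinkkanen
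\cite{BEH}, who obtained the following restriction.
\vspace{.1in}

\noindent
{\bf Theorem A.} {\em Suppose that an entire function has infinitely many
zeros, all on $L_0$, and infinitely many $1$-points, all on two rays from the
origin other than $L_0$. Then these two rays make the same angle with $L_0$,
and this angle is less than $\pi/2$.}
\vspace{.1in}

They also gave examples with $\alpha=2\pi/n$ for all integers $n\geq5$.
Eremenko \cite[Theorem 1]{E} then constructed examples for all
$\alpha\in(0,\pi/3]$. So the ``if'' part of Theorem~1 is known. Whether any
other angle can occur was asked in \cite{BEH,E,Eprob}. Theorem~2 shows that
none can, and Theorems A and 1 together describe all possible configurations
of the three rays. The obstruction is not visible in the leading asymptotics:
if the $1$-points are only required to accumulate in the directions
$\pm\alpha$, then every $\alpha<\pi/2$ occurs \cite[section 1]{BE}.

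The problem (\ref{ode}), (\ref{bc}) was studied numerically by Bender,
Boettcher and Meisinger \cite{BBM}; the integer $\ell$ is called its level.
Part (i) of Theorem~3 was proved by Eremenko and Gabrielov \cite{EG} for
$\ell=1,2$ and $m>1$. They suggested that it holds at all levels. Our proof
covers all $\ell$, and also $\ell=1$, $0<m<1$, where their method does not
apply. As in \cite{EG}, the effect comes from one non-integer power in an
asymptotic expansion. We read this power off the Weyl function, which makes
the argument short.

Part (ii) is included to make the dichotomy self-contained, and we claim
little novelty for it. Positivity is due to Dorey, Dunning and Tateo
\cite{DDT1,DDT} for $\ell=1$, to Shin \cite{Shin} for integer $m$, and to
Eremenko \cite{E} for $\ell=2$. It is pointed out in \cite[section 1]{EG} that
Shin's proof works for all real $m\geq2\ell$. Simplicity at all levels was
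proved by Ramond \cite{R} for odd integers $m$, and our proof is in substance
the argument of Shin and Ramond, carried out for real $m$.

Shin's theorem gives positive spectrum for all integers $m\geq3$ and
$1\leq\ell\leq m-1$, and for $m=\ell$ there are no eigenvalues. So Theorem~3
completes the picture: {\em all eigenvalues of (\ref{ode}), (\ref{bc}) are
real if and only if $m\geq2\ell$ or $m$ is an integer.}

The three theorems are linked by the fusion relations
\begin{equation}\label{fusion}
T_n(\omega^{-1}\lambda)T_n(\omega\lambda)=1+T_{n-1}(\lambda)T_{n+1}(\lambda),
\quad T_0=1,\quad\omega=e^{i\alpha},
\end{equation}
which hold for the spectral determinants $T_\ell$ when $m>2$ and
$\alpha=2\pi/(m+2)$; see \cite{DT,DDT}. The function $-T_2$ has its $1$-points
on $L_{\pm1}$, and it shows that Theorem~2 is sharp. A general $g$ need not
come from a differential equation, and is not assumed to be real. Still, we
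show that the position of its $1$-points produces entire functions which play
the roles of $T_1$, $T_3$ and $T_4$. For $\alpha>\pi/3$, the last of these is
so small on three rays that it vanishes identically. This can happen only for
$\alpha=2\pi/5$.
\vspace{.1in}

\noindent
{\bf 2. Growth and limit functions.}
\vspace{.1in}

In sections 2 and 3, $g$ satisfies the assumptions of Theorem 2. The method of
this section follows \cite{BEH,BE}. Put
$$\omega=e^{i\alpha},\quad\rho=\frac{\pi}{2(\pi-\alpha)},\quad
\beta=\rho\alpha,\quad\delta=2\cos\beta.$$
Then $\psi<\alpha$, $\;\rho<1$, and $\pi/4<\beta<\pi/2$. Moreover, $\delta=1$
exactly when $\alpha=2\pi/5$. We use the sectors
$$S=\{\alpha<\arg z<2\pi-\alpha\},\qquad\Omega=\{\psi<\arg z<2\pi-\psi\}.$$
The opening of $S$ is $\pi/\rho$, and $2\alpha<\pi/\rho$. For an entire
function $E$ we write
$$M(r,E)=\max_{|z|=r}|E(z)|,\quad E_j(z)=E(\omega^jz),\quad
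\tilde E(z)=\overline{E(\overline z)},\quad
\tilde E_j(z)=\tilde E(\omega^jz).$$

\noindent
{\bf Lemma 1.} {\em The order of $g$ is positive.}
\vspace{.1in}

{\em Proof.} Suppose that it is zero. Then $g$ is a polynomial times an
infinite product $\prod(1-z/a_k)$ with $\Rea a_k>0$, so $|g|$ grows faster
than any power on the negative ray. By the $\cos\pi\rho$ theorem, there are
arbitrarily large $r$ such that $|g|\geq r^3$ on $|z|=r$.

Let $p=\pi/(2\alpha)<2$ and fix a large $r_0$. Integrate $z^p\,d\log(1-1/g)$
over the boundary of the annulus $r_0<|z|<r$, slit along the negative ray.
The inner circle contributes a constant. On the rest of the boundary
$\log(1-1/g)=O(|z|^{-3})$, and integration by parts shows that its
contribution is bounded. Hence
$$\sum a^p-\sum b^p=O(1),$$
where $a$ and $b$ run over the zeros and the $1$-points in the annulus. But
$\Rea b^p=0$, while $\Rea a^p\geq|a|^p\cos p\psi$ and $p\psi<\pi/2$. This is
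a contradiction, and the lemma is proved.
\vspace{.1in}

Let $\Phi$ be a continuous increasing function of order $\sigma\in(0,\infty)$
with $\Phi(r)/\log r\to\infty$. It has P\'olya peaks of order $\sigma$
\cite{DS}: there are $r_n\to\infty$ such that
$$\limsup_{n\to\infty}\Phi(tr_n)/\Phi(r_n)\leq t^\sigma
\quad\mbox{for every }t>0.$$
Let $E\not\equiv0$ be entire with $\log M(r,E)=O(\Phi(r))$. The subharmonic
functions $\log|E(r_nz)|/\Phi(r_n)$ are locally uniformly bounded above. By
Jensen's formula, their means over each disc centered at $0$ have non-negative
lower limit. By \cite[Theorem 4.1.9]{H}, a subsequence converges in
$L^1_{\rm loc}$ and almost everywhere to a subharmonic function $u_E$. We use
only finitely many $E$, and take one subsequence for all of them. With
$u^+=\max(u,0)$, the limits have the following properties.
\begin{itemize}
\item[(a)] $u_E(z)\leq C|z|^\sigma$ and $u_E(0)=0$. The function $u_E$ is
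harmonic in every open sector where $E$ has finitely many zeros. If $E$ is a
polynomial, then $u_E=0$.
\item[(b)] $u_{BE}=u_B+u_E$, $\;u_{E_j}(z)=u_E(\omega^jz)$, and
$u_{\tilde E}(z)=u_E(\overline z)$.
\item[(c)] If $B-E$ is a non-zero polynomial, then $u_B^+=u_E^+$ and
$\max(u_B,u_E)\geq0$.
\item[(d)] $\limsup\log M(r_n,E)/\Phi(r_n)\leq\max_{|z|=1}u_E$.
\end{itemize}
The equality $u_E(0)=0$ follows from the upper bound and the non-negativity of
the means. The relations in (b) and (c) clearly hold almost everywhere, and
then everywhere by subharmonicity. Property (d) is Hartogs's lemma.

Define
$$U(re^{i\theta})=r^\rho\sin\rho(\theta-\alpha),\quad0\leq\theta\leq2\pi.$$
This function is subharmonic in the plane and harmonic off $L_0$, and
$U(\overline z)=U(z)$. It is positive in $S$ and negative for
$|\arg z|<\alpha$. Considering these two sectors separately, one checks that
\begin{equation}\label{U}
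U(\omega z)+U(\omega^{-1}z)=\delta\,U^+(z).
\end{equation}

\noindent
{\bf Lemma 2.} {\em Suppose that $\log M(r,g)=O(\Phi(r))$ and
$u_{g-1}\not\equiv0$. Then $\sigma=\rho$, and for some $c>0$ we have $u_g=cU$
in $\Omega$ and $u_{g-1}=cU^+$ everywhere.}
\vspace{.1in}

{\em Proof.} Let $u=u_g$ and $v=u_{g-1}$. Then $u$ is harmonic in $\Omega$, and
$v$ is harmonic off $L_{\pm1}$. Consider one of the three sectors $S$ and
$D_\pm=\{\psi<\pm\arg z<\alpha\}$. If $u$ is positive at a point of it, then
(c) gives $u=v$ near that point, hence in the whole sector. By (c) again,
$u\geq0$ there, and so $u>0$. If $u$ is nowhere positive in the sector, then
$u,v\leq0$, and by (c) one of them vanishes identically in it.

Suppose that $u,v\leq0$ in $S$. If both vanish in $S$, then $u=0$ in $\Omega$.
Then $v=0$ in $\Omega$ by (c) and the maximum principle, and $v\equiv0$ by
harmonic continuation. This is excluded. So one of the two functions, call it
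$w$, is negative and harmonic in $S$. The Poisson representation gives
$w\leq-cU$ in $S\cap\{|z|<1\}$ with some $c>0$. The means of $w$ over the
circles $|z|=r$ are non-negative, so (a) with $r\to0$ gives $\sigma\leq\rho$.
Now $u\leq0$ on $\partial S$, and the Phragm\'en--Lindel\"of principle in
$|\arg z|\leq\alpha$ shows that $u\leq0$ everywhere. Then $v\leq0=v(0)$, and
again $v\equiv0$. We conclude that $u=v>0$ in $S$.

Thus $u$ does not vanish identically in $D_\pm$, so in each of these sectors
either $u=v>0$ or $v=0$. The same alternative holds in both, because $v$ is
harmonic for $|\arg z|<\alpha$. In the first case $v=u$ in $\Omega$. Then $v$
is harmonic off the origin, and hence in the plane, since $v(0)$ is finite.
But a harmonic function which vanishes at $0$ cannot be positive in $S$, whose
opening exceeds $\pi$.

So $v=0$ and $u\leq0$ for $|\arg z|<\alpha$. Then $u$ is a positive harmonic
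function in $S$ with zero boundary values. Therefore $u=cU$ in $S$, and so in
$\Omega$, and $v=cU^+$. Comparison with (a) gives $\sigma=\rho$. This proves
the lemma.
\vspace{.1in}

We first take $\Phi(r)=\log M(r,g)$. By Lemma 1, (c) and (d), Lemma~2 applies,
and shows that $g$ has order $\rho<1$. Hence
\begin{equation}\label{fact}
g-1=qP_{-1}Q_1,\qquad\tilde g-1=\tilde qP_1Q_{-1}.
\end{equation}
Here $P$ and $Q$ are products of genus zero with positive zeros, and
$P(0)=Q(0)=1$. The polynomial $q$ accounts for the exceptional $1$-points and
for a possible $1$-point at the origin. The second equation is the reflection
of the first.

From now on we take $\Phi(r)=\log M(r,P)+\log M(r,Q)$, which also has order
$\rho$. Then $u_E$ is defined for every polynomial expression $E\not\equiv0$
in $z$ and the functions $P_j,Q_j$. We have
$$u_{g-1}(z)=u_P(\omega^{-1}z)+u_Q(\omega z).$$
If this sum were zero, then $u_P$ and $u_Q$ would be harmonic in the plane.
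They would vanish by (a), since $\rho<1$, and this contradicts (d). So
Lemma~2 applies again. We divide all limit functions by $c$, so that $c=1$.
Then (\ref{U}) gives
$$(u_P-U/\delta)(\omega^{-1}z)=-(u_Q-U/\delta)(\omega z).$$
The left side is harmonic off $L_1$, and the right side is harmonic off
$L_{-1}$. None of $u_P,u_Q,U$ has Riesz mass at $0$, since they are finite
there. So both sides are harmonic in the plane, and they vanish by (a). Thus
\begin{equation}\label{limits}
u_g=U\quad\mbox{in }\Omega,\qquad u_P=u_Q=U/\delta\quad\mbox{everywhere}.
\end{equation}

Finally, put
$$h_E(\theta)=\sup_{r>0}r^{-\rho}u_E(re^{i\theta}).$$
This is finite, by (a) and because a ray is not a polar set. By the
Phragm\'en--Lindel\"of principle, $h_E$ is trigonometrically convex: on an
interval shorter than $\pi/\rho$ it is majorized by any function
$a\cos\rho\theta+b\sin\rho\theta$ which majorizes it at the two ends. Such
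functions are continuous and satisfy $h''+\rho^2h\geq0$ as distributions
\cite[Ch.~I]{L}. Integrating this inequality against $\sin\rho(t-|\theta|)$
over $[-t,t]$, we get
\begin{equation}\label{convex}
h_E(t)+h_E(-t)\geq2h_E(0)\cos\rho t,\quad0\leq t\leq\pi/\rho.
\end{equation}
\vspace{.1in}

\noindent
{\bf 3. Functional equations.}
\vspace{.1in}

By (\ref{fact}), both $g_1-1=q_1PQ_2$ and
$\tilde g_{-1}-1=\tilde q_{-1}PQ_{-2}$ are divisible by $P$. In the same way,
$g_{-1}-1$ and $\tilde g_1-1$ are divisible by $Q$. This is where we use that
the $1$-points lie exactly on the rays. Put
$$F=q_1Q_2\tilde g_{-1}+\tilde q_{-1}Q_{-2},\qquad
G=q_{-1}P_{-2}\tilde g_1+\tilde q_1P_2.$$
Then
\begin{equation}\label{FG}
g_1\tilde g_{-1}-1=PF,\qquad g_{-1}\tilde g_1-1=QG.
\end{equation}
The left sides are real on the real line. They are not identically zero,
because $g$ has zeros. So $F$ and $G$ are non-zero real entire functions, and
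$h_F$, $h_G$ are even.

Replace $z$ by $\omega^{-1}z$ in the first equation (\ref{FG}) and by
$\omega z$ in the second, and multiply. With (\ref{fact}) this gives
$$(g-1)F_{-1}G_1=q(g\tilde g_{-2}-1)(g\tilde g_2-1).$$
Adding $(g-1)q$ to both sides, we obtain
$$(g-1)(F_{-1}G_1+q)=
qg\left[(g-1)\tilde g_{-2}\tilde g_2+(\tilde g_{-2}-1)(\tilde g_2-1)\right].$$
By (\ref{fact}) again,
$q(\tilde g_{-2}-1)(\tilde g_2-1)=(g-1)\tilde q_{-2}\tilde q_2P_3Q_{-3}$.
Therefore
\begin{equation}\label{H}
F_{-1}G_1+q=gH,\quad\mbox{where}\quad
H=q\tilde g_{-2}\tilde g_2+\tilde q_{-2}\tilde q_2P_3Q_{-3}.
\end{equation}
Equations (\ref{fact}), (\ref{FG}) and (\ref{H}) are our substitutes for
(\ref{fusion}) with $n=1,2,3$.
\vspace{.1in}

\noindent
{\bf Lemma 3.} {\em We have $u_g=U$ in the whole plane.}
\vspace{.1in}

{\em Proof.} We claim that $h_g(0)\leq-\sin\beta$. Suppose not. Let
$\theta=\alpha+t$, with $t$ real and small. From (\ref{FG}), (\ref{limits}),
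(b) and (c),
\begin{align*}
\left(h_F(\theta)+\delta^{-1}\sin\rho t\right)^+
&=\left(\sin\rho\theta+h_g(-t)\right)^+,\\
\left(h_G(\theta)+\delta^{-1}\sin\rho t\right)^+
&=\left(\sin\rho\theta+h_g(t)\right)^+.
\end{align*}
The right sides are positive for small $t$, so the signs $+$ can be dropped.
Let $h=(h_F+h_G)/2$. By (\ref{convex}),
$$h(\theta)\geq\sin\rho\theta-\delta^{-1}\sin\rho t+h_g(0)\cos\rho t
=a\cos\rho\theta+b\sin\rho\theta,$$
with equality at $\theta=\alpha$. Here $a$ is a constant, and since
$\rho t=\rho\theta-\beta$,
$$b=\frac12+h_g(0)\sin\beta.$$
The function $h$ is even and trigonometrically convex, so
$h(\theta)/\cos\rho\theta\leq h(\alpha)/\cos\beta$ for $|\theta|\leq\alpha$.
Thus $a+b\tan\rho\theta\leq a+b\tan\beta$ for $\theta$ slightly less than
$\alpha$, and hence $b\geq0$.

On the other hand, $h_g(\pm\psi)=\sin(\rho\psi-\beta)$ by (\ref{limits}) and
continuity. The assumption $\psi<3\alpha-\pi$ means that
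$\rho\psi<2\beta-\pi/2$. So (\ref{convex}) gives
$$h_g(0)\leq\cos\beta\tan\rho\psi-\sin\beta
<-\cos\beta\cot2\beta-\sin\beta=-\frac{1}{2\sin\beta},$$
that is, $b<0$. This contradiction proves the claim.

Trigonometric convexity on $[-\alpha,0]$ and $[0,\alpha]$ now gives
$u_g\leq U$. The difference $u_g-U$ is subharmonic off $L_0$ and vanishes in
$S$, so it is zero by the maximum principle. The lemma is proved.
\vspace{.1in}

\noindent
{\bf Proposition.} {\em Under the assumptions of Theorem 2, $H\equiv0$ and
$\alpha=2\pi/5$.}
\vspace{.1in}

{\em Proof.} Let $d=\delta-1/\delta$. By Lemma~3 and (\ref{U}), the limit
function of $g_1\tilde g_{-1}$ is $\delta U^+$. So (\ref{FG}) and (c) give
$(u_F+U/\delta)^+=\delta U^+$. It follows that
\begin{equation}\label{uF}
u_F=dU\quad\mbox{in}\quad S,
\end{equation}
and that $u_F\leq0$ on $L_{\pm1}$. By the Phragm\'en--Lindel\"of principle,
$u_F\leq0$ for $|\arg z|\leq\alpha$. If $d<0$, then $u_F$ is non-constant and
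attains its maximum at $0$, which is impossible. So $d\geq0$. The same argument
applies to $G$. Hence $u_F\leq dU^+$ and $u_G\leq dU^+$ in the whole plane.

Suppose that $H\not\equiv0$. Then (\ref{H}) and (c) give
$$u_H(z)\leq d\,U^+(\omega^{-1}z)+d\,U^+(\omega z)-U(z).$$
On the rays $\arg z=0,\pm\alpha,\pm2\alpha,\pm3\alpha$, the function
$U/|z|^\rho$ takes the values $-\sin\beta$, $0$, $\sin\beta$, $\sin2\beta$,
respectively. Therefore $h_H(0)\leq\sin\beta$, and
$$h_H(\pm2\alpha)\leq d\sin2\beta-\sin\beta=(\delta^2-2)\sin\beta
=2\sin\beta\cos2\beta.$$
By (\ref{convex}) with $t=2\alpha$,
$$h_H(0)\cos2\beta\leq2\sin\beta\cos2\beta.$$
The assumption $\alpha>\pi/3$ means that $\cos2\beta<0$. So
$h_H(0)\geq2\sin\beta$, a contradiction.

Thus $H\equiv0$, that is,
\begin{equation}\label{end}
F_{-1}G_1=-q.
\end{equation}
So $F$ has finitely many zeros. As its order is less than $1$, it is a
polynomial, and $u_F=0$. Now (\ref{uF}) gives $d=0$. Hence $\delta=1$ and
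$\alpha=2\pi/5$, which proves the Proposition.
\vspace{.1in}

Since $\omega^5=1$, the identity $H\equiv0$ reads
$q\tilde g_{-2}\tilde g_2=-\tilde q_{-2}\tilde q_2P_{-2}Q_2$. So almost all
zeros of $\tilde g$ lie on $L_0\cup L_1$, and hence on $L_0$, because
$\psi<\alpha$. This proves Theorem~2, except for its sharpness, which is shown
at the end of section 6.

By a theorem of Edrei \cite{Edrei}, an entire function whose zeros and
$1$-points lie on finitely many rays has finite order. So Theorem~2 with
$\psi=0$, Theorem~A and the examples of \cite{BEH,E} prove the first statement
of Theorem~1.
\vspace{.1in}

\noindent
{\bf 4. Uniqueness for the angle $2\pi/5$.}
\vspace{.1in}

Let $\alpha=2\pi/5$, so that $\rho=5/6$, and let $g$ be as in Theorem 1. There
are no exceptional points now. So $q$ is a monomial, and $g$ is a monomial
times $\prod(1-z/a_k)$ with $a_k>0$.

Suppose that $q(0)=0$. Then $g(0)=1$ and $g'(0)=-\sum1/a_k\neq0$, so the zero
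of $q$ is simple. But (\ref{FG}) gives $F(0)=G(0)=0$, which contradicts
(\ref{end}). Hence $q$ is constant, and by (\ref{end}) so are $F$ and $G$.

Since $\tilde g$ is a constant multiple of $g$, the left sides of the two
equations (\ref{FG}) coincide. Therefore $F=G$ and $P=Q$. Then $q=-F^2$ is
real, and (\ref{fact}) shows that $\tilde g=g$. In terms of $X=-g$ and $Y=FP$,
equations (\ref{fact}) and (\ref{FG}) become
$$Y_{-1}Y_1=1+X,\qquad X_{-1}X_1=1+Y.$$
So the sequence $X,Y_1,X_2,Y_3,X_4,Y_5$ satisfies the recurrence
$x_{j-1}x_{j+1}=1+x_j$. This recurrence has period five:
$$x,\quad y,\quad\frac{1+y}{x},\quad\frac{1+x+y}{xy},\quad
\frac{1+x}{y},\quad x.$$
As $\omega^5=1$, we get $Y=Y_5=X$. Thus
\begin{equation}\label{sib}
X(\omega^{-1}z)X(\omega z)=1+X(z),
\end{equation}
which is Sibuya's equation for the Stokes multiplier of the cubic oscillator
\cite{Sibuya}. It shows that $X(0)\neq0$. Then $X'(0)\neq0$, because the zeros
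of $X$ are positive. Differentiating (\ref{sib}) at $0$, we find
$X(0)=1/(2\cos\alpha)>1$.

It remains to show that such a solution of (\ref{sib}) is unique up to
scaling. We use two devices from the theory of the thermodynamic Bethe ansatz:
passage to an integral equation \cite{Z}, and a contraction argument
\cite{FKS}.

The function $\log|X(-e^s)|$ is harmonic and positive in the strip
$|\Ima s|\leq\alpha$. It is $O(1+e^{\Rea s})$ there, and $1<\pi/(2\alpha)$, so
it is the Poisson integral of its boundary values. Let $\varphi$ be its
restriction to the real line. By (\ref{sib}), the boundary values on both
edges are $\frac12\log(1+e^\varphi)$. Hence
$$\varphi=\kappa*\varphi+\kappa*\Lambda,\quad\mbox{where}\quad
\Lambda=\log(1+e^{-\varphi}),\quad
\kappa(s)=\frac{1}{4\alpha\cosh(\pi s/(2\alpha))}.$$
We have $\int\kappa=1/2$, so $K=\sum_{n\geq1}\kappa^{*n}$ is positive with
$\int K=1$. Also $0<\Lambda<\log2$. Iterating the equation, we see that the
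continuous function
$$\xi=\varphi-K*\Lambda=\lim_{n\to\infty}\kappa^{*n}*\varphi$$
is non-negative and satisfies $\xi=\kappa*\xi$.

By a theorem of Deny \cite{Deny}, such a function is a combination, with
non-negative coefficients, of the real exponentials $e^{\tau s}$ for which
$\int\kappa(s)e^{-\tau s}ds=1$. This integral equals $1/(2\cos\tau\alpha)$ for
$|\tau|<\pi/(2\alpha)$ and diverges otherwise, so $\tau=\pm\rho$. Since
$\varphi$ is bounded at $-\infty$ and unbounded at $+\infty$, we get
$\xi(s)=ce^{\rho s}$ with $c>0$. After scaling $z$ we may assume that $c=1$,
and then
$$\varphi=e^{\rho s}+K*\log(1+e^{-\varphi}).$$
Two positive solutions of this equation differ by a bounded function. The
derivative of $\log(1+e^{-x})$ has modulus at most $1/2$ for $x\geq0$. So the
supremum norm of the difference is at most half of itself, and the solutions
coincide. This determines $g$ on the negative ray, and completes the proof of
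Theorem~1.
\vspace{.1in}

\noindent
{\bf 5. Proof of Theorem 3, part (i).}
\vspace{.1in}

From now on subscripts no longer denote rotations, and
$$\alpha=\frac{2\pi}{m+2},\qquad\gamma=(\ell+1)\alpha.$$
In the variable $x=iz$, the problem becomes
\begin{equation}\label{ode2}
y''=\left((-1)^{\ell+1}x^m+\lambda\right)y,
\end{equation}
with $y\to0$ on the rays $\arg x=\pm\gamma/2$. As $x\to0$ along a ray, $y$ and
$y'$ have limits which do not depend on the ray. We denote them by $y(0)$ and
$y'(0)$; they determine $y$.

We use the following classical facts, valid for all $m>0$; see \cite{Ti}.
The operator $A=-d^2/dt^2+t^m$ in $L^2(0,\infty)$, with the Dirichlet condition
at $0$, is self-adjoint and positive. Its spectrum is discrete, with
$O(r^{1/2+1/m})$ eigenvalues below $r$. For each $\mu\in\mathbb{C}$, the
equation
\begin{equation}\label{half}
\eta''=(t^m+\mu)\eta
\end{equation}
has a solution $\eta\not\equiv0$ which decays exponentially at $+\infty$
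together with $\eta'$, and every independent solution is unbounded. The Weyl
function $\mathcal{M}(\mu)=-\eta'(0)/\eta(0)$ is meromorphic. Its poles are
simple, and are the negatives of the eigenvalues of $A$.
\vspace{.1in}

\noindent
{\bf Lemma 4.} {\em The function $\mathcal{M}$ has finite order. As
$\mu\to\infty$ in any sector $|\arg\mu|\leq\pi-\epsilon$,
$$\mathcal{M}(\mu)=\mu^{1/2}+\frac{\Gamma(m+1)}{2^{m+1}}\,\mu^{-(m+1)/2}
+O(|\mu|^{-m-3/2}).$$}

{\em Proof.} Let $\mu=k^2$ with $\Rea k>0$, and put $\phi(t)=t^me^{-kt}$. The
decaying solution with $\eta(0)=1$ is $\eta=e^{-kt}-(A+\mu)^{-1}\phi$.
Multiplying (\ref{half}) by $e^{-kt}$ and integrating by parts, we get
$$\mathcal{M}(\mu)-k=\int_0^\infty\phi\,\eta\,dt
=\frac{\Gamma(m+1)}{(2k)^{m+1}}-\int_0^\infty\phi\,(A+\mu)^{-1}\phi\,dt.$$
The modulus of the last integral is at most
$$\frac{\|\phi\|^2}{\dist(\mu,(-\infty,0])}
=\frac{\Gamma(2m+1)}{(2\Rea k)^{2m+1}\dist(\mu,(-\infty,0])}.$$
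This gives the asymptotic formula. It also gives
$|\mathcal{M}(\mu)|\leq C|\mu|^{1/2}(\pi-|\arg\mu|)^{-2m-2}$ for $|\mu|\geq1$.
So the Nevanlinna proximity function of $\mathcal{M}$ is $O(\log r)$. With the
bound on the number of poles, this proves the lemma.
\vspace{.1in}

Under the assumptions of (i), the number
$$\chi=\gamma-\pi=\pi(2\ell-m)/(m+2)$$
lies in $(0,\pi)$. If $y$ solves (\ref{ode2}), then $y(te^{\pm i\gamma/2})$
solves (\ref{half}) with $\mu=e^{\pm i\gamma}\lambda$, because
$(m+2)\gamma/2=(\ell+1)\pi$. So the two boundary conditions say that
$-y'(0)/y(0)=e^{\mp i\gamma/2}\mathcal{M}(e^{\pm i\gamma}\lambda)$. The poles
of these two functions lie on the distinct rays $\arg\lambda=\mp\chi$. Hence
the eigenvalues are exactly the zeros of
$$N(\lambda)=e^{-i\gamma/2}\mathcal{M}(e^{i\gamma}\lambda)
-e^{i\gamma/2}\mathcal{M}(e^{-i\gamma}\lambda).$$

Let $\lambda=re^{i\theta}\to\infty$, with $\lambda^s=r^se^{is\theta}$. If
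$\chi<\theta<2\pi-\chi$, then the principal arguments of $e^{i\gamma}\lambda$
and $e^{-i\gamma}\lambda$ are $\theta+\gamma-2\pi$ and $\theta-\gamma$.
Lemma~4 gives
\begin{equation}\label{outer}
N(\lambda)\sim-2\lambda^{1/2}.
\end{equation}
If $|\theta|<\chi$, then the principal arguments are $\theta\pm(\gamma-2\pi)$,
and the square roots are $k_\pm=e^{\pm i(\gamma/2-\pi)}\lambda^{1/2}$. We have
$$e^{\mp i\gamma/2}k_\pm=-\lambda^{1/2},\qquad
e^{\mp i\gamma/2}k_\pm^{-m-1}=(-1)^\ell e^{\pm i\pi m}\lambda^{-(m+1)/2}.$$
So the leading terms cancel, and since $m$ is not an integer,
\begin{equation}\label{inner}
N(\lambda)\sim(-1)^\ell\,i\,2^{-m}\,\Gamma(m+1)\sin(\pi m)\,\lambda^{-(m+1)/2}.
\end{equation}
Both formulas are uniform in closed subsectors. Hence the arguments of the
eigenvalues can accumulate only at $\pm\chi$. In particular, only finitely
many eigenvalues are real.

Suppose that there are finitely many eigenvalues in all. Then $1/N$ has finite
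order and finitely many poles. By (\ref{outer}) and (\ref{inner}), it is
$O(|\lambda|^{(m+1)/2})$ outside arbitrarily small sectors around
$\arg\lambda=\pm\chi$. By the Phragm\'en--Lindel\"of principle, the same bound
holds inside these sectors, so $N$ is rational. This contradicts
(\ref{outer}). Thus there are infinitely many eigenvalues. They are symmetric
with respect to the real line, so both $\chi$ and $-\chi$ are limit points of
their arguments. This proves (i).
\vspace{.1in}

\noindent
{\bf 6. Proof of Theorem 3, part (ii), and sharpness of Theorem 2.}
\vspace{.1in}

For $m=2\ell$, we have the self-adjoint problem $-w''+z^{2\ell}w=\lambda w$ on
the real line, and (ii) is classical. So in this section $m>2$, and we write
$\omega^t=e^{i\alpha t}$.

By Sibuya's theorem (see \cite{Sibuya}, and \cite[section 2]{EG} for real
$m$), the equation $y''=(x^m+\lambda)y$ has a unique solution $y_0(x,\lambda)$
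with
\begin{equation}\label{as}
y_0\sim x^{-m/4}\exp\left(-\frac{2x^{(m+2)/2}}{m+2}\right),\quad
x\to\infty,\quad|\arg x|<3\alpha/2.
\end{equation}
The functions $f(\lambda)=y_0(0,\lambda)$ and $f_1(\lambda)=y_0'(0,\lambda)$
are real entire functions of order $1/2+1/m<1$. The zeros of $f$ are the poles
of $\mathcal{M}$, so they are negative.

For $2k\in\mathbb{Z}$, define on the Riemann surface of $\log x$
$$y_k(x,\lambda)=\omega^{k/2}y_0(\omega^{-k}x,\omega^{2k}\lambda).$$
This function satisfies $y''=((-1)^{2k}x^m+\lambda)y$ and decays on the ray
$\arg x=k\alpha$. With $W(u,v)=uv'-u'v$, the spectral determinants are
$$T_n(\lambda)=\frac{1}{2i}W(y_{-p},y_p),\quad p=\frac{n+1}{2}.$$
The eigenvalues of (\ref{ode}), (\ref{bc}) are the zeros of $T_\ell$.
Evaluation at $x=0$ gives
\begin{equation}\label{T}
2iT_n(\lambda)=\omega^{-p}f(\omega^{-2p}\lambda)f_1(\omega^{2p}\lambda)
-\omega^pf(\omega^{2p}\lambda)f_1(\omega^{-2p}\lambda),
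\end{equation}
and $W(y_j,y_k)=2iT_{k-j-1}(\omega^{j+k}\lambda)$ when $k-j$ is a positive
integer. So $T_n$ is a real entire function of order less than $1$. From
(\ref{as}) we find $W(y_0,y_1)=2i$, so $T_0=1$. Any three solutions satisfy
$W(u,v)w+W(v,w)u+W(w,u)v=0$, and for $n\geq1$ this gives
\begin{equation}\label{three}
\begin{aligned}
T_{n-1}(\omega\lambda)\,y_{-p}+y_p&=T_n(\lambda)\,y_{1-p},\\
T_{n-1}(\omega^{-1}\lambda)\,y_p+y_{-p}&=T_n(\lambda)\,y_{p-1}.
\end{aligned}
\end{equation}
Taking the Wronskian of the first equation with $y_{p-1}$ yields
(\ref{fusion}).

Now let $m>2\ell$, so that $(\ell+1)\alpha<\pi$. Multiplying the equation for
$y_0(x,\mu)$ by $\overline{y_0}$ and integrating over the positive ray, we get
$-\overline{f(\mu)}f_1(\mu)=I+\mu J$, where
$I=\int(|y_0'|^2+x^m|y_0|^2)dx$ and $J=\int|y_0|^2dx$ are positive. For real
$\lambda$ and $\mu=\omega^{2p}\lambda$, formula (\ref{T}) becomes
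$T_n(\lambda)=(I-\lambda J)\sin p\alpha$. So for $n\leq\ell$, all real zeros of
$T_n$ are positive.

We show by induction on $n\leq\ell$ that all zeros of $T_n$ are real and
simple. For $n=0$ there are no zeros. Let $1\leq n\leq\ell$. Multiply the
equations (\ref{three}) by $y_{-p}$ and $y_p$ respectively, subtract, and set
$x=0$. We find that $E-\tilde E$ is divisible by $T_n$, where
$$E(\lambda)=\omega^{-p}\,T_{n-1}(\omega\lambda)\,f(\omega^{-n-1}\lambda)^2.$$
The function $E$ has order less than $1$, and it has zeros, since $f$ does. By
the induction hypothesis they lie on the rays $\arg\lambda=-\alpha$ and
$\arg\lambda=\pi+(n+1)\alpha$. Both rays are in the open lower half-plane, so
$$E(\lambda)=E(0)\prod_k(1-\lambda/\zeta_k),\quad\Ima\zeta_k<0.$$
Comparison of the factors shows that $|\tilde E|<|E|$ in the upper half-plane
and $|\tilde E|>|E|$ in the lower one. So the zeros of $E-\tilde E$ are real.
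At such a zero,
$$(E-\tilde E)'(\lambda)
=2iE(\lambda)\sum_k\frac{\Ima\zeta_k}{|\lambda-\zeta_k|^2}\neq0.$$
This completes the induction, and the proof of Theorem 3.

Finally, let $\alpha\in(\pi/3,\pi/2)\setminus\{2\pi/5\}$. Then
$m=2\pi/\alpha-2$ is a non-integer in $(2,4)$. The function $g=-T_2$ has order
less than $1$, and by (\ref{fusion}),
$$1-g(\lambda)=T_1(\omega^{-1}\lambda)T_1(\omega\lambda).$$
By part (ii) with $\ell=1$, all $1$-points of $g$ lie on $L_1\cup L_{-1}$. By
part (i) with $\ell=2$, the function $g$ has infinitely many zeros, and their
arguments accumulate only at $\pm\pi(4-m)/(m+2)=\pm(3\alpha-\pi)$. So for every
$\psi>3\alpha-\pi$, almost all zeros lie in $|\arg\lambda|\leq\psi$. This
completes the proof of Theorem~2.

\end{document}
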